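\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fk{\mathfrak k}
\newcommand\nn{\mathfrak n}
\newcommand\tM{\widetilde M}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Magnetic geodesics of every energy on nilmanifolds]{Closed magnetic geodesics of every energy on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

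\thanks{{\it (2020) Mathematics Subject Classification}: 53C22, 37J46, 58E10, 22E25}
\thanks{{\it Key words and phrases}: closed magnetic geodesics, nilmanifolds, Morse index, Ma\~n\'e critical value}

\begin{abstract}
We prove that a left-invariant magnetic flow on a compact nilmanifold, of any dimension and any step, has a closed trajectory on \emph{every} positive energy level. The nontrivial homotopy classes containing closed trajectories are characterized by a condition on the Lie algebra. If no central class satisfies this condition, then every level carries a contractible closed trajectory. Homogeneity is not needed for the existence result: it holds for weakly exact magnetic fields on closed manifolds that have a non-abelian nilpotent group of local symmetries with compact orbits and unipotent holonomy, with no restriction on the geometry transverse to the orbits. We also give examples of every step in which all closed trajectories are contractible.
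\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold and let $\omega$ be a closed $2$-form on $M$, the \emph{magnetic field}. Its \emph{Lorentz force} $F$ is defined by $\omega=g(F\cdot,\cdot)$. This paper concerns the nonconstant solutions of
\begin{equation}\label{mageq}
\nabla_{\gamma'}\gamma'=F\gamma',
\end{equation}
called \emph{magnetic geodesics} or \emph{magnetic trajectories}. Each has a constant speed $s$ and an \emph{energy} $k=s^2/2$. A basic question, going back to Novikov and Arnold, asks which energies are attained by closed trajectories.

The known answers depend on the Ma\~n\'e critical value $c\in[0,\infty]$. Closed trajectories exist for all $k>c$, and contractible ones exist for almost all $k<c$ \cite{Co,Me,AB}. The horocycle flow shows that there may be none for $k=c$ \cite{Gi}. All energies are attained for exact fields on surfaces \cite{CMP}. In arbitrary dimension, all sufficiently small energies are attained. This was proved for symplectic fields in \cite{GG,Us}, for nowhere vanishing fields in \cite{As}, and for all nonzero fields by Assenza, Benedetti and Macarini \cite{ABM}. The last paper records as open the problem of finding a closed trajectory, contractible or not, for every $k<c$.

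Nilmanifolds are a natural place to examine this problem, since their invariant magnetic fields often have $c=\infty$. Epstein, Gornet and Mast \cite{EGM} treated exact invariant fields on Heisenberg manifolds. Ovando and Subils studied $2$-step nilmanifolds in \cite{OS1}, and in \cite{OS2} they treated all invariant fields on quotients of the three-dimensional Heisenberg group $H_3$. There they found contractible closed trajectories at every energy below $c$ and determined the homotopy classes that occur. These results come from integrating \eqref{mageq} by trigonometric or elliptic functions.

Our main result solves the existence problem on all nilmanifolds. Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\nn\neq0$, let $\Gamma\subset N$ be a lattice, and let $\omega$ be left-invariant. Extending a notion of \cite{OS2}, we call $\lambda=\exp Y\in\Gamma\setminus\{e\}$ \emph{admissible} if
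\begin{equation}\label{adm}
\omega(Y,U)=0\quad\text{for every }U\in\nn\text{ with }[Y,U]=0 .
\end{equation}

\begin{main}\label{T1}
Let $M=\Gamma\backslash N$ be a compact nilmanifold with a left-invariant metric and a left-invariant magnetic field $\omega$.
\begin{enumerate}[(i)]
\item For every $k>0$ there is a closed magnetic geodesic of energy $k$.
\item The free homotopy class of $\lambda\neq e$ contains a closed magnetic geodesic if and only if $\lambda$ is admissible. It then contains one of every sufficiently large energy, and one of every positive energy if $\lambda$ is central.
\item Suppose that $\omega\neq0$ and that no admissible element lies both in $[N,N]$ and in the center of $N$. Then $c=\infty$, and for every $k>0$ there is a contractible closed magnetic geodesic of energy $k$.
\end{enumerate}
\end{main}

For $H_3$, part (iii) gives the existence of contractible trajectories proved in \cite{OS2} for non-exact fields. It also applies to every invariant symplectic form on a nilmanifold.

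Parts (i) and (iii) follow from a theorem that does not assume homogeneity. Write $\tM$ for the universal cover of $M$ and $\Gamma$ for its deck group. The field $\omega$ is \emph{weakly exact} if its lift to $\tM$ is exact.

\begin{main}\label{T2}
Let $\omega$ be a weakly exact magnetic field on a closed connected Riemannian manifold $M$. Let $N$ be a connected, simply connected, nilpotent Lie group of isometries of $\tM$ preserving $\omega$. Assume that
\begin{enumerate}[(a)]
\item $\Gamma$ normalizes $N$ and acts on its Lie algebra by unipotent maps, and $\Gamma\cap N$ is a lattice in $N$;
\item $N$ is not abelian, or the restriction of $\omega$ to some $N$-orbit is nonzero.
\end{enumerate}
Then every positive energy level carries a closed magnetic geodesic. More precisely, at least one of the following holds.
\begin{enumerate}[(i)]
\item One has $c=\infty$, and there is a contractible closed magnetic geodesic of every energy $k>0$.
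\item There is a nontrivial $\lambda\in\Gamma\cap[N,N]$, central in $\Gamma$, whose class contains a closed magnetic geodesic of every energy $k>0$.
\end{enumerate}
\end{main}

For instance, on a nilmanifold $\Gamma\backslash G$ with $[G,G]$ non-abelian, it is enough that $g$ and $\omega$ be invariant under $[G,G]$. They may vary freely over the base torus.

In Section \ref{S2} we express the second variation of the action along combinations of Killing fields in terms of a Lie bracket.

Section \ref{S3} contains the main estimate. A certain Heisenberg triple of symmetries forces the period of a contractible closed trajectory to be bounded in terms of its energy and Morse index. The use of such bounds to pass from almost every energy to every energy is due to Bahri and Taimanov \cite{BT}, Ginzburg and G\"urel \cite{GG}, Usher \cite{Us} and Assenza \cite{As}. Their bounds rest on a curvature positivity that holds pointwise. We do not assume any such positivity. Instead, the term that has no sign turns out to be a total derivative, so its mean along a contractible closed trajectory vanishes.

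In Section \ref{S4} we prove an algebraic alternative: either such a triple exists, or there is a Hamiltonian circle action by isometries, which produces closed trajectories directly. We also characterize the admissible classes. Section \ref{S5} contains the proofs of both theorems and examples. The Appendix gives the minimax argument we need.

Two questions are not settled here. We do not treat manifolds without symmetry. Also, when only alternative (ii) of Theorem \ref{T2} is available, we do not decide whether every energy below $c$ is attained by a \emph{contractible} trajectory.

\section{The magnetic equations and their symmetries}\label{S2}

We keep the symbols $g,\omega,F$ for the lifts to $\tM$. In this section and the next, $\omega=d\theta$ on $\tM$.

Let $\fk$ be the vector space of pairs $A=(A^*,f_A)$, where $A^*$ is a Killing field on $\tM$ and $f_A$ is a function with
$$df_A=\omega(A^*,\cdot).$$
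Since $\tM$ is simply connected, the fields $A^*$ are exactly the Killing fields preserving $\omega$. The kernel of $A\mapsto A^*$ is spanned by $\one=(0,1)$. Put
\begin{equation}\label{bracket}
[A,B]=\big([A^*,B^*],\,A^*f_B\big)=\big([A^*,B^*],\,\omega(B^*,A^*)\big).
\end{equation}
This is the Lie derivative of the pair $B$ along $A^*$, and it is skew-symmetric. Hence $\fk$ is a finite-dimensional Lie algebra in which $\one$ is central. The group $\Gamma$ acts on $\fk$ by the automorphisms
$$\lambda\cdot A=(\lambda_*A^*,\,f_A\circ\lambda^{-1}),$$
and these fix $\one$.

To $A\in\fk$ we associate the function
$$J_A(v)=g(v,A^*(p))+f_A(p),\qquad v\in T_p\tM .$$
These are the Noether integrals of \eqref{mageq}; see for example \cite{MO}. Indeed, along a magnetic trajectory,
$$\tfrac{d}{dt}J_A(\gamma')=g(F\gamma',A^*)+\omega(A^*,\gamma')=0 .$$
Thus $\gamma$ determines a linear form $\mu$ on $\fk$, its \emph{momentum}, by $\mu(A)=J_A(\gamma')$. Note that $\mu(\one)=1$ and $J_{\lambda\cdot A}(\lambda_*v)=J_A(v)$.

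The $T$-periodic solutions of \eqref{mageq} in $\tM$ are the critical points of
$$\mathcal A_T(\gamma)=\int_0^T\Big(\tfrac12|\gamma'|^2-\theta(\gamma')\Big)\,dt$$
on $T$-periodic curves. The first variation is $-\int_0^T g(\nabla_{\gamma'}\gamma'-F\gamma',V)\,dt$. So the Hessian at a critical point is
$$Q(V)=-\int_0^T g(\mathcal JV,V)\,dt,\qquad
\mathcal JV=V''-FV'+R(V,\gamma')\gamma'-(\nabla_VF)\gamma',$$
where primes denote covariant derivatives. Let $\ind(\gamma)$ be the maximal dimension of a space of $T$-periodic fields on which $Q$ is negative definite. The period $T$ need not be minimal.

\begin{lem}\label{index}
Let $\gamma$ be a $T$-periodic magnetic trajectory in $\tM$ with momentum $\mu$. Let $\eta:\RR/T\ZZ\to\fk$ be smooth and put $V(t)=\eta(t)^*(\gamma(t))$. Then
$$Q(V)=\int_0^T\Big(\big|\eta'(t)^*(\gamma(t))\big|^2+\mu\big([\eta(t),\eta'(t)]\big)\Big)\,dt .$$
\end{lem}

\begin{proof}
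Write $\eta=\sum\varphi_iA_i$ in a basis of $\fk$ and put $K_i=A_i^*\circ\gamma$. The flow of $A_i^*$ preserves \eqref{mageq}, so $\mathcal JK_i=0$. Therefore
$$\mathcal JV=\sum_i\big(\varphi_i''K_i+2\varphi_i'K_i'-\varphi_i'FK_i\big).$$
Integration by parts in the terms containing $\varphi_i''$ gives
$$Q(V)=\int_0^T\Big(\Big|\sum_i\varphi_i'K_i\Big|^2+\sum_{i,j}\varphi_i'\varphi_j\,w_{ij}\Big)dt,$$
where $w_{ij}=g(K_i,K_j')-g(K_i',K_j)+\omega(K_i,K_j)$. The covariant derivative of a Killing field is skew-symmetric, so
$$w_{ij}=g\big(\gamma',[A_j^*,A_i^*]\big)+\omega(A_i^*,A_j^*)=\mu([A_j,A_i]).$$
The formula follows.
\end{proof}

\section{Periodic magnetic trajectories on $\tM$}\label{S3}

Periodic trajectories on $\tM$ are the lifts of the contractible closed trajectories on $M$. We shall obtain them from the following structure.

\begin{defn}
A \emph{Heisenberg triple} $(X,Y,\fa)$ consists of a $\Gamma$-invariant abelian subalgebra $\fa\subset\fk$ and elements $X\in\fk$, $Y\in\fa$ such that
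$$[X,Y]=\one\qquad\text{and}\qquad\lambda\cdot X-X\in\fa\quad\text{for all }\lambda\in\Gamma .$$
\end{defn}

The fields $X^*$ and $Y^*$ may be unbounded. The first step in the next proof replaces them, at each point, by symmetries that have bounded length at that point.

\begin{prop}\label{period}
Suppose that a Heisenberg triple exists. There is a constant $C_0$ such that every $T$-periodic magnetic trajectory $\gamma$ in $\tM$ of energy $k$ satisfies
$$T\le C_0\,(1+k)\,(1+\ind(\gamma)).$$
\end{prop}

\begin{proof}
\emph{Step 1: uniform bounds.} Since $M$ is compact, there is a compactly supported smooth function $\chi\ge0$ on $\tM$ with $\sum_{\lambda\in\Gamma}\chi(\lambda^{-1}p)=1$. Define smooth maps from $\tM$ to $\fk$ by
$$X_p=\sum_{\lambda\in\Gamma}\chi(\lambda^{-1}p)\,\lambda\cdot X,\qquad
Y_p=\sum_{\lambda\in\Gamma}\chi(\lambda^{-1}p)\,\lambda\cdot Y .$$
They satisfy $X_{\lambda p}=\lambda\cdot X_p$ and $Y_{\lambda p}=\lambda\cdot Y_p$. Moreover $Y_p\in\fa$, and $X_p=X+b(p)$ for a smooth map $b:\tM\to\fa$. As $\fa$ is abelian, $[X,\lambda\cdot Y]=[\lambda\cdot X,\lambda\cdot Y]=\one$. Hence
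\begin{equation}\label{one}
[X,Y_p]=\one\qquad\text{for all }p\in\tM .
\end{equation}
The functions $|X_p^*(p)|$ and $|Y_p^*(p)|$ are $\Gamma$-invariant, so they are bounded by some $C>0$. Set $\kappa=1/(2C^2)$.

For $v\in T_p\tM$ we have $db(v)\in\fa$. Put
$$u(v)=J_{[X,\,db(v)]}(v)=J_{[X_p,\,db(v)]}(v).$$
Since $db$ is the differential of the equivariant map $p\mapsto X_p$, the second expression shows that $u$ is $\Gamma$-invariant. On each tangent space $u$ is the sum of a linear and a quadratic function. Consequently there is $C_1>0$ with
\begin{equation}\label{ubound}
\kappa+u(v)\le C_1\big(1+\tfrac12|v|^2\big)\qquad\text{for all }v\in T\tM .
\end{equation}

\emph{Step 2: a scalar comparison.} Let $\mu$ be the momentum of $\gamma$. Abbreviate $b(t)=b(\gamma(t))$, $Y(t)=Y_{\gamma(t)}$ and $u(t)=u(\gamma'(t))$. Because $\mu$ does not depend on $t$,
$$u(t)=\frac{d}{dt}\,\mu([X,b(t)]).$$
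The curve $\gamma$ closes up in $\tM$, so $b(t)$ is periodic and $\int_0^Tu\,dt=0$. Thus $W(t)=\kappa+u(t)$ satisfies
\begin{equation}\label{mean}
\int_0^TW\,dt=\kappa T,\qquad W\le W_0:=C_1(1+k).
\end{equation}

Let $\varphi$ be a smooth $T$-periodic real function such that
\begin{equation}\label{constraint}
\int_0^T\big(\varphi'(t)\,b(t)-\kappa\varphi(t)\,Y(t)\big)\,dt=0\quad\text{in }\fa .
\end{equation}
This amounts to at most $d=\dim\fa$ linear conditions on $\varphi$. Let $a(t)\in\fa$ be the primitive of the integrand with $a(0)=0$. It is periodic by \eqref{constraint}. We apply Lemma \ref{index} to $\eta=\varphi X+a$ and call the resulting field $V_\varphi$. It depends linearly on $\varphi$.

We have $\eta'=\varphi'X_{\gamma(t)}-\kappa\varphi Y_{\gamma(t)}$, and so
$$\big|\eta'(t)^*(\gamma(t))\big|^2\le2C^2(\varphi'^2+\kappa^2\varphi^2)=\kappa^{-1}\varphi'^2+\kappa\varphi^2 .$$
Since $\fa$ is abelian, $[\eta,\eta']=\varphi[X,a']-\varphi'[X,a]$. Two integrations by parts and \eqref{one} give
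\begin{align*}
\int_0^T\mu([\eta,\eta'])\,dt&=2\int_0^T\varphi\,\mu([X,a'])\,dt\\
&=\int_0^T\big(2\varphi\varphi'\,\mu([X,b])-2\kappa\varphi^2\big)\,dt
=-\int_0^T(u+2\kappa)\,\varphi^2\,dt .
\end{align*}
Adding the two contributions, we obtain
\begin{equation}\label{scalar}
Q(V_\varphi)\le P(\varphi):=\int_0^T\big(\kappa^{-1}\varphi'^2-W\varphi^2\big)\,dt .
\end{equation}

\emph{Step 3: counting negative directions.} Choose $L>0$ and a smooth function $\psi$ supported in $(0,L)$ with $\int\psi^2=1$ and $\int\psi'^2\le\kappa^2/2$. This choice depends only on $\kappa$. We may assume $T>L$.

For $\tau\in\RR/T\ZZ$, let $\psi_\tau$ be the translate of $\psi$ by $\tau$, regarded as a function on $\RR/T\ZZ$. Put $q(\tau)=\int_0^TW\psi_\tau^2\,dt$. By \eqref{mean}, $q\le W_0$ and $\int_0^Tq\,d\tau=\kappa T$. Hence the set $E=\{q>\kappa/2\}$ has measure at least $\kappa T/(2W_0)$. For $\tau\in E$ we have $P(\psi_\tau)\le\kappa/2-q(\tau)<0$.

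Take a maximal family $\tau_1,\dots,\tau_m\in E$ with mutual distances at least $L$. The arcs of radius $L$ about these points cover $E$, so
$$m\ge\frac{\kappa T}{4LW_0}.$$
The functions $\psi_{\tau_i}$ have disjoint supports, and therefore $P$ is negative definite on their span. A subspace of this span of dimension at least $m-d$ satisfies \eqref{constraint}. By \eqref{scalar}, $Q(V_\varphi)<0$ for each nonzero $\varphi$ in that subspace. In particular $\varphi\mapsto V_\varphi$ is injective there, and $\ind(\gamma)\ge m-d$. We conclude that
$$T\le\frac{4LC_1}{\kappa}\,(1+k)\,(\ind(\gamma)+d).\qedhere$$
\end{proof}

\begin{lem}\label{flux}
Suppose that a Heisenberg triple exists. For every $s>0$ there is a piecewise smooth closed curve $x$ in $\tM$ with $\int_x\theta>s\operatorname{length}(x)$.
\end{lem}

\begin{proof}
By \eqref{bracket}, the fields $X^*,Y^*$ commute and $\omega(Y^*,X^*)=1$. They are complete, being Killing fields on a complete manifold. An orbit of the $\RR^2$-action generated by $(Y^*,X^*)$ gives a map $\RR^2\to\tM$ which pulls $\omega$ back to the standard area form. Commuting Killing fields have constant length along such an orbit. So the image of the boundary of $[0,r]^2$ has length proportional to $r$. By Stokes' theorem, the integral of $\theta$ over it is $r^2$. Take $r$ large.
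\end{proof}

\begin{thm}\label{contractible}
Let $\omega$ be weakly exact and suppose that a Heisenberg triple exists. Then for every $k>0$ there is a contractible closed magnetic geodesic on $M$ with energy $k$ and period at most $2C_0(1+k)$.
\end{thm}

\begin{proof}
By Lemma \ref{flux} and Proposition \ref{minimax} of the Appendix, there are energies $k_n\to k$ and periodic trajectories $\gamma_n$ in $\tM$ with energy $k_n$, period $T_n$ and $\ind(\gamma_n)\le1$. Proposition \ref{period} gives $T_n\le2C_0(1+k_n)$.

Project these curves to $M$. For large $n$ their velocities lie in the compact invariant set $\{k/2\le\frac12|v|^2\le2k\}\subset TM$. The generator of the magnetic flow has no zeros on this set, so the periods $T_n$ are bounded away from zero. Along a subsequence, the initial velocities converge and $T_n\to T>0$. The limit is a $T$-periodic trajectory of energy $k$. It is contractible because it is a uniform limit of contractible loops.
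\end{proof}

\section{Closed magnetic trajectories on compact quotients $\Gamma\backslash\tM$}\label{S4}

As in \cite{EGM,OS2}, a trajectory $\gamma$ in $\tM$ is called \emph{$\lambda$-periodic} if $\gamma(t+T)=\lambda\gamma(t)$ for some $T>0$ and all $t$. Such a trajectory exists exactly when the free homotopy class of $\lambda\in\Gamma$ contains a closed magnetic geodesic of the same energy. The next lemma is the usual criterion for a relative equilibrium.

\begin{lem}\label{releq}
Let $A\in\fk$ and suppose that the time-one map of $A^*$ is a nontrivial element $\lambda\in\Gamma$. Then $A^*$ has no zeros. If $s>0$ and the function
$$h_s=s\,|A^*|+f_A$$
has a critical point, then there is a $\lambda$-periodic magnetic trajectory of speed $s$. If $A$ is fixed by $\Gamma$, this happens for every $s>0$.
\end{lem}

\begin{proof}
Write $K=A^*$. A zero of $K$ would be a fixed point of $\lambda$, so there is none. The flow of $K$ preserves $|K|$ and $f_A$. Hence the orbit through a critical point of $h_s$ consists of critical points. Since $\grad f_A=FK$, along this orbit we have $s\grad|K|=-FK$.

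Parametrize the orbit by $\gamma'=rK$, where $r=s/|K|$ is constant. A Killing field satisfies $\nabla_KK=-|K|\grad|K|$, so
$$\nabla_{\gamma'}\gamma'=-r^2|K|\grad|K|=-rs\grad|K|=F\gamma' .$$
Also $\gamma(t+1/r)=\lambda\gamma(t)$. Finally, if $A$ is fixed by $\Gamma$, then $h_s$ descends to $M$ and has a maximum.
\end{proof}

Now let $N$ be as in Theorem \ref{T2}. We identify the vector space $\nn$ with the Killing fields generated by $N$. This changes only the sign of the bracket. For a subspace $\fb\subset\nn$, put
$$\widehat\fb=\{A\in\fk:A^*\in\fb\}.$$
By \eqref{bracket}, hypothesis (b) says precisely that $\widehat\nn$ is not abelian. By hypothesis (a), $\Gamma$ acts by unipotent maps on $\nn$, and therefore on $\widehat\nn$.

We use two classical facts.
\begin{itemize}
\item (Malcev; see \cite[Chapter 5]{CG}.) The $\QQ$-span of $\log(\Gamma\cap N)$ is a rational form of the Lie algebra $\nn$. If $Z$ is rational, then $\exp(mZ)\in\Gamma$ for some integer $m>0$.
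\item (Kolchin.) A group of unipotent maps of a nonzero finite-dimensional vector space, over any field, fixes a nonzero vector.
\end{itemize}
The rational form is preserved by $\Gamma$, because $\Gamma$ normalizes $\Gamma\cap N$.

The construction below is a variant of Kirillov's lemma on nilpotent Lie algebras \cite[Chapter 1]{CG}. The field $\omega$ need not be rational, so we take care that the subspaces which must be rational are chosen independently of it.

\begin{prop}\label{alternative}
Under the hypotheses of Theorem \ref{T2}, at least one of the following holds.
\begin{enumerate}[(i)]
\item There is a Heisenberg triple.
\item There is a $\Gamma$-fixed element $A\in\widehat\nn$ such that $A^*$ is a nonzero rational vector of $[\nn,\nn]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\fb$ be maximal among the rational $\Gamma$-invariant abelian subalgebras of $\nn$. Then $\widehat\fb$ is $\Gamma$-invariant and $[\widehat\fb,\widehat\fb]\subset\RR\one$.

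\emph{Case 1: $\widehat\fb$ is not abelian.} Let $\fa$ be a maximal $\Gamma$-invariant abelian subalgebra of $\widehat\fb$. Then $\fa\neq\widehat\fb$. Kolchin's theorem for $\widehat\fb/\fa$ gives $X\in\widehat\fb\setminus\fa$ which is fixed by $\Gamma$ modulo $\fa$. The subspace $\RR X+\fa$ is $\Gamma$-invariant, so it is not abelian. Thus $[X,\fa]=\RR\one$, and (i) holds.

\emph{Case 2: $\widehat\fb$ is abelian.} Since $\widehat\nn$ is not abelian, $\fb\neq\nn$. Kolchin's theorem over $\QQ$, applied to $\nn/\fb$, gives $X\in\widehat\nn\setminus\widehat\fb$ such that $X^*$ is rational and $\lambda\cdot X-X\in\widehat\fb$ for all $\lambda\in\Gamma$. For $B\in\widehat\fb$ we have
$$\lambda\cdot[X,B]=[\lambda\cdot X,\lambda\cdot B]=[X,\lambda\cdot B].$$
Hence the subspace $D=[X,\widehat\fb]$ is $\Gamma$-invariant.

If $\one\in D$, then (i) holds with $\fa=\widehat\fb$. Suppose that $\one\notin D$. Then $A\mapsto A^*$ is a $\Gamma$-equivariant isomorphism from $D$ onto the rational subspace $[X^*,\fb]$ of $[\nn,\nn]$. This subspace is nonzero, since otherwise $\RR X^*+\fb$ would contradict the maximality of $\fb$. By Kolchin's theorem it contains a nonzero rational fixed vector. The preimage of that vector in $D$ satisfies (ii).
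\end{proof}

We now specialize to $\tM=N$, with $g$ and $\omega$ left-invariant. The Killing field generated by $Y\in\nn$ is the right-invariant field $Y^*$ with value $Y$ at the identity.

\begin{prop}\label{classes}
Let $\lambda=\exp Y\in\Gamma\setminus\{e\}$.
\begin{enumerate}[(i)]
\item If there is a $\lambda$-periodic magnetic trajectory, then $\lambda$ is admissible.
\item If $\lambda$ is admissible, there is $s_0\ge0$ such that $\lambda$-periodic magnetic trajectories exist for every speed $s>s_0$. If $\lambda$ is also central, one can take $s_0=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $A\in\fk$ with $A^*=Y^*$. Let $U\in\nn$ commute with $Y$, and choose $B\in\fk$ with $B^*=U^*$. Then $[A,B]\in\RR\one$. Evaluating at the identity shows that, everywhere on $N$,
\begin{equation}\label{const}
Y^*f_B=-U^*f_A=\omega(U,Y).
\end{equation}

(i) Let $\gamma(t+T)=\lambda\gamma(t)$ and $p=\gamma(0)$. Translation by $\lambda$ preserves $U^*$. Conservation of $J_B$ and \eqref{const} give
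$$0=J_B(\gamma'(T))-J_B(\gamma'(0))=f_B(\lambda p)-f_B(p)=\omega(U,Y).$$

(ii) Let $H\subset N$ be the centralizer of $Y$, which is connected. By \eqref{adm} and \eqref{const}, $f_A$ descends to $H\backslash N$. So does the positive function $|Y^*(p)|=|\Ad(p^{-1})Y|$. Orbits of connected unipotent linear groups are closed submanifolds \cite[Section 3.1]{CG}, so $|Y^*|$ is proper on $H\backslash N$.

Let $m$ be its minimum, and let $s_0$ be the oscillation of $f_A$ on the compact set $\{|Y^*|\le m+1\}\subset H\backslash N$. For $s>s_0$, the minimum of $h_s$ on this set is not attained where $|Y^*|=m+1$. It is therefore a critical point, and Lemma \ref{releq} applies. If $\lambda$ is central, then $H\backslash N$ is a point and $s_0=0$.
\end{proof}

\section{The proof of Theorems 1 and 2}\label{S5}

For a weakly exact field, the \emph{Ma\~n\'e critical value} is
$$c=\inf_{\theta}\,\sup_{p\in\tM}\tfrac12|\theta_p|^2,$$
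where $\theta$ runs over the primitives of $\omega$ on $\tM$; see \cite{Me}.

\begin{prop}\label{mane}
If a Heisenberg triple exists, then $c=\infty$.
\end{prop}

\begin{proof}
All primitives of $\omega$ have the same integral over a closed curve in $\tM$. By Lemma \ref{flux}, none of them is bounded.
\end{proof}

\subsection{The proofs and examples}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{alternative}. If there is a Heisenberg triple, then Theorem \ref{contractible} and Proposition \ref{mane} give (i).

Otherwise we have a $\Gamma$-fixed $A$ with $A^*$ a nonzero rational vector of $[\nn,\nn]$. After multiplying $A$ by a positive integer, the time-one map of $A^*$ is a nontrivial element $\lambda\in\Gamma\cap[N,N]$. It is central in $\Gamma$ because $\Gamma$ preserves $A^*$. Lemma \ref{releq} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (ii) is Proposition \ref{classes}. If $N$ is abelian and $\omega=0$, then $M$ is a flat torus and (i) is clear. In all other cases Theorem \ref{T2} applies to the action of $N$ on itself, since $N$ is contractible and $\Ad(\Gamma)$ is unipotent. This proves (i).

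For (iii), recall that the center of $\Gamma$ lies in the center of $N$. An element $\lambda$ as in Theorem \ref{T2}(ii) would be admissible by Proposition \ref{classes}(i), contrary to the hypothesis. Hence Theorem \ref{T2}(i) holds.
\end{proof}

A central element $\exp Y$ is admissible only if $Y\in\ker\omega$. This gives the following consequence.

\begin{cor}
On a compact nilmanifold with a left-invariant metric, a left-invariant symplectic magnetic field has contractible closed trajectories of every positive energy.
\end{cor}

The next corollary concerns systems that need not be homogeneous.

\begin{cor}\label{commutator}
Let $M=\Gamma\backslash G$ be a compact nilmanifold such that $[G,G]$ is not abelian. Let $g$ and $\omega$ be a metric and a magnetic field on $M$ whose lifts are invariant under left translations by $[G,G]$. Then every positive energy level carries a closed magnetic geodesic.
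\end{cor}

\begin{proof}
The subgroup $N=[G,G]$ is normal and simply connected, and $\Gamma\cap N$ is a lattice in it \cite[Chapter 5]{CG}. Apply Theorem \ref{T2}.
\end{proof}

\begin{example}
Let $G$ be the group of unipotent upper triangular $n\times n$ matrices, with $n\ge5$, and let $\Gamma$ be its integer lattice. The commutator subgroup is not abelian, since $[E_{13},E_{35}]=E_{15}$. Corollary \ref{commutator} covers every metric and every closed $2$-form whose coefficients in a left-invariant frame are $1$-periodic functions of the $n-1$ superdiagonal entries.
\end{example}

We end with examples in which all the trajectories given by Theorem \ref{T1} are necessarily contractible. For $H_3$ this phenomenon was found in \cite{OS2}.

\begin{example}
Let $\bigoplus_{j\ge1}L_j$ be the free real Lie algebra on $r\ge2$ generators, with its standard grading and rational form. Fix $m\ge1$ with $(r,m)\neq(2,3)$. Let $\nn=L_1\oplus\dots\oplus L_m$ be the free $m$-step nilpotent quotient, and let $\Gamma$ be a lattice defining the standard rational form. Choose a linear form $\xi$ on $L_{m+1}$ which vanishes on no nonzero rational vector. Define $\omega(U,V)$ by applying $\xi$ to the degree $m+1$ part of the bracket of $U$ and $V$ in the free Lie algebra. The Jacobi identity shows that $\omega$ is closed.

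Let $Y\neq0$ be rational, with lowest nonzero homogeneous component $Y_j$. There is a rational $U\in L_{m+1-j}$ linearly independent of $Y_j$. Indeed, this can fail only if $2j=m+1$ and $\dim L_j=1$, which is the excluded case. Linearly independent elements of a free Lie algebra do not commute, by the Shirshov--Witt theorem \cite{Re}. Thus $U$ commutes with $Y$ in $\nn$, while
$$\omega(Y,U)=\xi([Y_j,U])\neq0 .$$
So $\Gamma$ has no admissible elements. For any left-invariant metric, Theorem \ref{T1} shows that every closed magnetic geodesic on $\Gamma\backslash N$ is contractible, and that there is one of every positive energy.
\end{example}

\section{Appendix}

The following statement is known. Existence for almost every energy is due to Contreras and Merry \cite{Co,Me}, by the monotonicity method of Struwe \cite{St}. The index bound is due to Assenza \cite{As}. We include a proof in the form used above. It eliminates the period as in \cite{ABM} and uses a second-order deformation in the manner of \cite{FG}.

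\begin{prop}\label{minimax}
Let $\omega=d\theta$ on $\tM$ and $s_1>0$. Suppose that some piecewise smooth closed curve $x_1$ in $\tM$ satisfies $\int_{x_1}\theta>s_1\operatorname{length}(x_1)$. Then for almost every $s\in(0,s_1)$ there is a periodic magnetic trajectory $\gamma$ in $\tM$ of speed $s$ with $\ind(\gamma)\le1$.
\end{prop}

\begin{proof}
\emph{The functional.} Let $\Lambda$ be the complete Hilbert manifold of contractible $H^1$ loops $\RR/\ZZ\to M$. For $x\in\Lambda$, let $\ell(x)=\|x'\|_{L^2}$ and let $\Phi(x)$ be the integral of $\theta$ over a lift of $x$. This does not depend on the lift. The function $\ell$ is $1$-Lipschitz, and $|\Phi|\le\mathrm{const}\cdot\ell^2$ when $\ell$ is small. Put
$$S_s=s\,\ell-\Phi ,$$
which is smooth on $\{\ell>0\}$. For every $T>0$,
\begin{equation}\label{compare}
S_s(x)\le\frac{\ell(x)^2}{2T}+\frac{s^2T}{2}-\Phi(x),
\end{equation}
with equality when $T=\ell(x)/s$. The right-hand side is the free-period action. For fixed $T$ it equals $\mathcal A_T$ up to a constant, after lifting and rescaling time.

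It follows that a nonconstant critical point $x$ of $S_s$ gives a periodic magnetic trajectory $\gamma$ with speed $s$ and period $\ell(x)/s$. By \eqref{compare}, $Q$ dominates the Hessian of $S_s$ at $x$. So it is enough to find a nonconstant critical point of $S_s$ of Morse index at most one.

We use the standard compactness theorem for the free-period action: a sequence on which its differential tends to zero, and whose periods stay in a compact subset of $(0,\infty)$, has a convergent subsequence \cite[Theorem 2.6]{AB}. Consequently $S_s$ satisfies the Palais--Smale condition on sets where $\ell$ stays in a compact subset of $(0,\infty)$.

\emph{Monotonicity.} Parametrize $x_1$ with constant speed and project it to $M$. Then $S_s(x_1)<0$ for $s\le s_1$. Let $m(s)$ be the infimum of $\max S_s\circ\alpha$ over the paths $\alpha:[0,1]\to\Lambda$ from a constant loop to $x_1$. The estimate for $\Phi$ on short loops gives $m(s)>0$ for $0<s\le s_1$. The function $m$ is nondecreasing, so it is differentiable almost everywhere.

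Fix a point of differentiability $s\in(0,s_1)$. Write $S=S_s$, $m=m(s)$ and $D=m'(s)+2$. For each small $\varepsilon>0$ there is a path $\alpha$ on which $S_{s+\varepsilon}\le m+D\varepsilon$. Since $S_{s+\varepsilon}=S+\varepsilon\ell$, along this path
\begin{equation}\label{struwe}
S\le m+D\varepsilon,\qquad\text{and}\qquad\ell\le D+1\ \text{ wherever }S\ge m-\varepsilon .
\end{equation}
On $\{S\ge m/4\}$ the function $\ell$ is bounded away from zero. Hence the set $\mathcal K$ of critical points with $S=m$ and $\ell\le D+2$ is compact. Suppose, for a contradiction, that $\mathcal K$ is empty or that all its points have index at least two.

\emph{Moving the path away from $\mathcal K$.} If $\mathcal K$ is empty, put $\widetilde\alpha=\alpha$ and omit this step. Otherwise, choose small bi-Lipschitz coordinate balls of radii $3\rho_1,\dots,3\rho_n$ in $\{S>m/2\}$ such that the concentric open balls $B_i$ of radii $\rho_i$ cover $\mathcal K$. We can arrange that there are two-dimensional subspaces $P_i$ of the model space and a number $\beta>0$ with the following property: throughout the $i$-th chart, the second derivative of $S$ along unit vectors of $P_i$ is at most $-2\beta$. Let $\chi_i$ be a cutoff function with values in $[0,1]$, equal to one on the ball of radius $2\rho_i$ and supported in the ball of radius $5\rho_i/2$. Let $\delta>0$ be the distance from $\mathcal K$ to the complement of $\bigcup B_i$.

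We modify $\alpha$ successively in the $n$ charts, using a small number $r>0$. At the $i$-th step, consider the restriction to $P_i$ of the differential of $S$ at the points $\alpha(\tau)\in\operatorname{supp}\chi_i$ of the current path. This function of $\tau$ extends continuously to $[0,1]$. A path in a plane can be uniformly approximated by paths avoiding the origin. So there is a continuous unit vector $e(\tau)\in P_i$ with
$$dS_{\alpha(\tau)}(e(\tau))\le\frac{\varepsilon}{nr}\qquad\text{whenever }\alpha(\tau)\in\operatorname{supp}\chi_i .$$
In the chart, replace $\alpha(\tau)$ by $\alpha(\tau)+r\chi_i(\alpha(\tau))\,e(\tau)$. By Taylor's formula, the new value of $S$ minus the old one is at most $\varepsilon/n-\beta r^2\chi_i(\alpha(\tau))^2$.

Choose $r$, independently of $\varepsilon$, so small that these moves stay in their charts, that no point is displaced in total by more than $\min(1,\delta/2)$, and that a point starting in $B_i$ remains in $\{\chi_i=1\}$ at every step. Call the final path $\widetilde\alpha$. It has the same endpoints as $\alpha$, and $S\le m+(D+1)\varepsilon$ on it.

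Assume that $(D+1)\varepsilon<\beta r^2$ and that $S(\widetilde\alpha(\tau))\ge m$. Then $S(\alpha(\tau))\ge m-\varepsilon$, and $\alpha(\tau)$ lies in none of the $B_i$. With \eqref{struwe}, this gives
\begin{equation}\label{away}
\ell(\widetilde\alpha(\tau))\le D+2,\qquad\operatorname{dist}(\widetilde\alpha(\tau),\mathcal K)\ge\delta/2 .
\end{equation}

\emph{Conclusion.} Let $\zeta:\RR\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,m/4]$ and $\zeta=1$ on $[m/2,\infty)$. Apply to $\widetilde\alpha$, for time $\sqrt\varepsilon$, the flow of the bounded vector field
$$-\zeta(S)\,\frac{\grad S}{\sqrt{1+|\grad S|^2}} .$$
The endpoints are fixed, so some point of the resulting path has $S\ge m$. Along the flow line leading to that point, $S$ stays in $[m,m+(D+1)\varepsilon]$. Hence this flow line contains a point $y_\varepsilon$ at which
$$\frac{|\grad S|^2}{\sqrt{1+|\grad S|^2}}\le(D+1)\sqrt\varepsilon .$$
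The point $y_\varepsilon$ lies within $\sqrt\varepsilon$ of a point of $\widetilde\alpha$ with $S\ge m$. As $\varepsilon\to0$, compactness gives a subsequence converging to a critical point with $S=m$ and $\ell\le D+2$, that is, to a point of $\mathcal K$. This is impossible if $\mathcal K$ is empty, and otherwise it contradicts \eqref{away}.
\end{proof}

\end{document}
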